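# One-edge triangulations: Matveev complexity from Gauss–Bonnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Frigerio, Martelli and Petronio on 3-manifolds with a one-edge ideal triangulation. Earlier computations of the complexity rest on Matveev's theorem that a minimal spine can be made standard. We replace it by an area estimate that applies directly to any simple spine. Each vertex gives at most four geodesic triangles in the boundary, these triangles cover the boundary, and each has area less than π.

## 1. The theorem and what is new

We work in the PL category. For $n\ge2$, let $\mathcal M_n$ be the set of compact orientable 3-manifolds having an ideal triangulation with $n$ tetrahedra and one edge. Such an $M$ is glued from $n$ truncated tetrahedra along their hexagonal faces. The truncation triangles form $\partial M$, and the $6n$ internal edges are identified to a single arc $e$.

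A *spine* of $M$ is a compact polyhedron $Q\subset\operatorname{int}M$ with $M\setminus Q\cong\partial M\times[0,1)$. It is *simple* if the link of every point embeds in the complete graph $K_4$. A *vertex* is a point whose link is $K_4$. The *complexity* $c(M)$ is the least number of vertices of a simple spine. A spine dual to an ideal triangulation is called *standard*.

Put $L(\omega)=-\int_0^\omega\log|2\sin u|\,du$. For the Turaev–Viro invariants [TV], the quantum integers $[k]$ and the $6j$-symbols, we use the conventions of [FMP1].

**Theorem** ([FMP1, Theorem 1.2]). *Let $M\in\mathcal M_n$. Then:*

1. *$M$ is hyperbolic with geodesic boundary, and*
$$\operatorname{vol}(M)=n\left(8L\Big(\frac\pi4\Big)-3\int_0^{\pi/3n}\operatorname{arccosh}\frac{\cos t}{2\cos t-1}\,dt\right).$$
2. *$M$ is boundary-irreducible and acylindrical.*
3. *Every closed incompressible surface in $M$ is parallel to the boundary.*
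4. *$H_1(M;\mathbb Z)\cong\mathbb Z^n$.*
5. *The Heegaard genus of $M$ is $n+1$.*
6. *$c(M)=n$.*
7. *For $r\ge2$,*
$$\mathrm{TV}_r(M)=\sum_{h\in\mathbb Z,\ 0\le3h\le r-2}\begin{Bmatrix}h&h&h\\h&h&h\end{Bmatrix}^n[2h+1]^{1-n}.$$

### Previous proofs

The main difficulty is the lower bound in (6). An Euler characteristic count shows that every *standard* spine has at least $n$ vertices. A simple spine, however, can have one-dimensional parts, free edges and faces of any genus, and then the count fails.

The simplest proof I know of is the original one, which closes this gap with Matveev's theorem [Mat1], [Mat2, Chapter 2]. Apart from a few exceptions, that theorem gives an irreducible, boundary-irreducible, acylindrical manifold a standard spine with $c(M)$ vertices. Its proof repeatedly modifies a spine by collapses and by cuts along transverse discs and annuli. One must check that the manifold is preserved, that the process terminates, and which exceptional outcomes occur.

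The later treatments [FMP2] and [FTV] use the same theorem. Frigerio and Moraschini [FM] show, by sharp volume estimates for truncated tetrahedra, that $M$ has ideal simplicial volume $n$. They too compare their invariant with ideal triangulations, rather than with arbitrary simple spines.

### What is new

The new ingredient is a direct proof of the following inequality.

**Proposition.** *If $M$ is a compact connected hyperbolic 3-manifold with non-empty geodesic boundary, then $c(M)>-\chi(M)$.*

The inequality was known through Matveev's theorem. Our proof removes that theorem from the argument. It never modifies the spine, and it has no induction and no exceptional cases. It does not use orientability.

There is also a smaller simplification. The single identity $H_1(M,\partial M)=0$ replaces both the preliminary lemma of [FMP1] and its maximal-tree computation of homology. The local observation behind it is dual to theirs.

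The gluing in (1) and the short arguments for (3), (5) and (7) follow [FMP1]. We also prove two known facts that are only quoted there: statement (2), and the volume formula for a regular truncated tetrahedron [Miy]. No result of [FMP1] is assumed. An appendix, not needed for the Theorem, gives a short proof that $\#\mathcal M_n$ grows exponentially.

## 2. Standard tools

Besides elementary homology, hyperbolic trigonometry and Gauss–Bonnet, we use three textbook facts.

**(F1) The universal cover** (see [FP]). Let $M$ be as in the Proposition. Its universal cover $X$ is a convex subset of $\mathbb H^3$ bounded by complete geodesic planes. In particular $M$ is irreducible.

Since $\partial M$ is compact, it has a collar of positive width. So distinct boundary planes $A,B$ of $X$ are at positive distance and have a unique common perpendicular. We write $p_A(B)$ for its foot on $A$.

**(F2) Schläfli's formula** [Mil]. In a smooth family of compact hyperbolic polyhedra of fixed combinatorial type, $d\operatorname{vol}=-\frac12\sum\ell_i\,d\theta_i$, where the $\ell_i$ are the edge lengths and the $\theta_i$ the dihedral angles. We also use that the regular ideal octahedron has volume $8L(\pi/4)$ [Th, Chapter 7].

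**(F3) Normal position** [Mat2, Chapter 3]. Let an irreducible manifold be glued from truncated tetrahedra. Any closed incompressible surface (spheres excluded) can be isotoped to meet each hexagon in arcs joining distinct internal edges, and each tetrahedron in discs.

## 3. Proof of the Proposition

The proof combines a Sperner-type labelling with the straightening of Gromov and Thurston [Th, Chapter 6]. A related idea is Martelli's use of the nerve of a spine to bound the simplicial volume of a closed manifold [Mar].

Let $Q$ be a simple spine with $v$ vertices, and let $\widetilde Q\subset X$ be its preimage. Then $X\setminus\widetilde Q\cong\partial X\times[0,1)$ has one component for each boundary plane $A$. Call the closure of this component the *region* $R_A$.

**Step 1. Each vertex gives at most four triangles.** Near a point of $\widetilde Q$ with link $\Lambda$, the pair $(X,\widetilde Q)$ is the cone on $(S^2,\Lambda)$. The complement $S^2\setminus\Lambda$ has $1+b_1(\Lambda)$ components. Since $\Lambda$ embeds in $K_4$, we have $b_1(\Lambda)\le3$, with equality only if $\Lambda=K_4$. So every point lies in at most four regions, and a point in four regions is a lift of a vertex.

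To a point in four distinct regions $R_A,R_B,R_C,R_D$, assign the possibly degenerate geodesic triangle
$$[\,p_A(B),\,p_A(C),\,p_A(D)\,]\subset A \tag{$*$}$$
and the three analogous triangles in $B$, $C$ and $D$. This construction commutes with deck transformations. It therefore gives at most $4v$ triangles up to deck transformations.

**Step 2. These triangles cover $\partial M$, up to area zero.** Fix a boundary plane $A$ with stabilizer $H$, so that $S=A/H$ is a component of $\partial M$. Triangulate $M$ with $Q$ as a subcomplex, and let $K$ be the lifted triangulation of $X$. The regions are subcomplexes of $K$, and each 3-simplex lies in exactly one of them. In particular, $R_A/H$ is a finite complex.

Work with mod 2 chains in the barycentric subdivision of $K$, and write
$$\partial R_A=A+Z.$$
Here $Z$ consists of the triangles separating $R_A$ from other regions. Thus $Z/H$ is a finite cycle homologous to $S$ in $X/H$.

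Label each 0-simplex $w$ of $Z$ by a plane $\lambda(w)\ne A$ with $w\in R_{\lambda(w)}$. Define $f\colon Z\to A$ by sending $w$ to $p_A(\lambda(w))$, each edge to a geodesic segment, and each triangle into the geodesic triangle spanned by the images of its corners. Since $H$ acts freely on simplices, all choices can be made $H$-equivariantly.

Moving along geodesics of $A$ gives an equivariant homotopy from $f$ to the restriction of the nearest-point retraction $\rho\colon X\to A$. Hence
$$f_*[Z/H]=\rho_*[Z/H]=\rho_*[S]=[S]\ne0\quad\text{in }H_2(S;\mathbb Z/2).$$
So $f$ maps $Z/H$ onto $S$.

A triangle of $Z$ with a repeated label is mapped into a segment, which has area zero. Consider a triangle with three distinct labels $B,C,D$. Its corners are the barycentres of simplices $\sigma_0\subset\sigma_1\subset\sigma_2$ of $K$. Any subcomplex of $K$ containing one of these barycentres contains $\sigma_0$. Therefore
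$$\sigma_0\subset R_A\cap R_B\cap R_C\cap R_D,$$
and the triangle is mapped into one of the triangles $(*)$. This completes Step 2.

**Step 3. Compare areas.** A compact hyperbolic triangle has area less than $\pi$. At least one triangle occurs, because $\partial M$ has positive area. Using $\chi(\partial M)=2\chi(M)$ and Gauss–Bonnet, we get
$$-4\pi\chi(M)=\operatorname{area}(\partial M)<4\pi v.\qquad\blacksquare$$

## 4. Proof of the Theorem

### Homology (4)

The pair $(M,\partial M)$ has one 1-cell, $2n$ 2-cells and $n$ 3-cells. Hence $\chi(M)=-\chi(M,\partial M)=1-n$.

Orient $e$. Of the three internal edges of a tetrahedron that meet a given truncation triangle, two point towards it or two point away from it. The hexagon containing these two has relative boundary $e-e\pm e$. So
$$H_1(M,\partial M;\mathbb Z)=0.$$
Since $M$ is connected, $\partial M$ is then connected, and its genus is $n$. By duality and universal coefficients, $H_2(M)\cong H^1(M,\partial M)=0$ and $H_1(M)\cong H^2(M,\partial M)$ is free. Its rank is $1-\chi(M)=n$.

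### Hyperbolic structure and volume (1)

In the Klein model, take the regular tetrahedron with vertices $(\pm a,\pm a,\pm a)$ having an even number of minus signs, where $1/\sqrt3<a<1$. Cut off each vertex $u$ by its polar plane $x\cdot u=1$, which is orthogonal to the three faces through $u$. This gives a compact truncated tetrahedron $\Delta$ with full tetrahedral symmetry. Its twelve corners are the images of $(s,s,a)$ under the symmetries, where $s=(1-a^2)/2a$.

The internal edges have length $\ell$ with $\cosh\ell=(1+a^2)/(3a^2-1)$, so $\ell$ takes every positive value. Let $\theta$ be the dihedral angle along them, and let $b$ be the side length of the truncation triangles. The cosine laws for right-angled hexagons and for triangles give
$$\cosh b=\frac{\cosh\ell}{\cosh\ell-1},\qquad\cos\theta=\frac{\cosh b}{\cosh b+1},\qquad\text{whence}\qquad\cosh\ell=\frac{\cos\theta}{2\cos\theta-1}.$$
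Thus $\theta$ takes every value in $(0,\pi/3)$.

Realize each tetrahedron of $M$ as the $\Delta$ with $\theta=\pi/3n$. By symmetry, every face pairing is realized by an isometry. The angle around $e$ is $6n\theta=2\pi$, and the truncation triangles are orthogonal to the hexagons. So $M$ is hyperbolic with geodesic boundary.

By (F2), $d\operatorname{vol}(\Delta)/d\theta=-3\ell$. As $\theta\to0$ we have $a\to1$, and $\Delta$ tends to the regular ideal octahedron. The corners reach the unit sphere transversally, so for $a$ near 1 they stay in a fixed convex polyhedron of finite volume. Dominated convergence gives $\operatorname{vol}(\Delta)\to8L(\pi/4)$. Integrating from $0$ to $\pi/3n$ yields the formula.

### Complexity (6)

The spine dual to the triangulation has $n$ vertices, and the Proposition gives $c(M)>n-1$.

### Discs and annuli (2)

The components of $\partial X$ are simply connected. So $\partial M$ is $\pi_1$-injective, and $M$ is boundary-irreducible.

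A $\pi_1$-injective annulus with boundary in $\partial M$ lifts to a strip invariant under a deck transformation $\gamma\ne1$. The sides of the strip lie in planes $A,B$, each preserved by $\gamma$. If $A\ne B$, then $\gamma$ fixes $p_A(B)$, which is impossible. So $A=B$, and sliding along perpendiculars to $A$ homotopes the annulus into $\partial M$, relative to its boundary. Thus $M$ is acylindrical. (For an embedded incompressible annulus, such a homotopy is equivalent to being boundary-parallel [W, §5].)

### Closed surfaces (3)

Put the surface in the position of (F3), and suppose it meets $e$ in $k$ points. In any hexagon, the numbers $x,y,z$ of arcs of the three types satisfy $x+y=y+z=z+x=k$. So all three equal $k/2$.

Consequently, for $j\le k/2$, the $j$-th points on the three edges leaving a truncation triangle are joined in pairs. They bound a disc parallel to that triangle, and there are no other discs. For each $j$, these discs fit together into a parallel copy of $\partial M$.

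### Heegaard genus (5)

A Heegaard splitting divides $M$ into a handlebody and a collar of $\partial M$ with $m\ge0$ one-handles attached. Its genus is $n+m$. If $m=0$, then $M$ is a handlebody, contrary to (2).

A neighbourhood of $\partial M\cup e$ gives a splitting with $m=1$, because its complement consists of $n$ balls glued along disjoint discs.

### Turaev–Viro invariants (7)

The state sum runs over colourings of the edges by $0,\frac12,\dots,\frac{r-2}2$. On each face, the three colours must satisfy the triangle inequalities and have an integer sum at most $r-2$. With one edge, such a colouring is an integer $h$ with $0\le3h\le r-2$.

By definition of the weights, the edge contributes $[2h+1]$, and each of the $n$ tetrahedra contributes the symmetrized symbol
$$[2h+1]^{-1}\begin{Bmatrix}h&h&h\\h&h&h\end{Bmatrix}.$$
Multiplying these weights and summing over $h$ gives the formula. $\blacksquare$

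## Appendix. Exponential growth

It is also shown in [FMP1], using o-graphs and an automaton, that $\#\mathcal M_n$ grows at least exponentially. The true growth type is $n^n$ [FMP2]. Here is a short proof that
$$\#\mathcal M_n\ge C\,6^n/n\qquad\text{for some }C>0.$$

**The manifold determines the triangulation.** This is a version of the cut-locus argument of [FMP1]. For $x\in\Delta$, the distance $d$ to the polar plane of a vertex $u$ satisfies
$$\sinh d=\frac{1-x\cdot u}{\sqrt{(1-|x|^2)(|u|^2-1)}}.$$
So the least of the four distances, $\delta(x)$, corresponds to the largest barycentric coordinate of $x$. It is realized inside $\Delta$, along the segment $xu$.

The functions $\delta$ agree on paired hexagons. They define a 1-Lipschitz function on $M$ vanishing on $\partial M$, so $\delta=d(\cdot,\partial M)$. Its non-smooth locus is the set where the largest coordinate is attained at least twice, which is the dual spine. By Mostow rigidity [FP], $M$ determines its hyperbolic metric with geodesic boundary up to isometry. It therefore determines the triangulation up to isomorphism.

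**Counting.** Let $g_n$ be the number of orientation-reversing face pairings of $n$ labelled oriented standard tetrahedra that give one edge. Each defines a member of $\mathcal M_n$, and $g_2>0$ by [F].

Call a face *good* if the orientation of $e$ does not orient its three edges cyclically. By the proof of (4), every vertex of a tetrahedron lies on a good face. So each tetrahedron has at least two good faces, and the triangulation has at least $n$.

A small loop around $e$ crosses a good face twice in one direction and once in the other. Ungluing that face leaves two copies $F^\pm$ and cuts the loop into three arcs. One joins $F^+$ to $F^-$, one joins $F^+$ to itself, and one joins $F^-$ to itself. A bijection between the edges of $F^+$ and $F^-$ closes these arcs into a single loop exactly when it does not match the two ends of the first arc.

Take a new tetrahedron $0123$, labelled $n+1$, and glue its face $012$ to $123$, or use any of the 12 equivalent self-gluings. The edge classes $\{01,12,23\}$, $\{02,13\}$, $\{03\}$ match the edges of the two free faces bijectively. Glue either free face to $F^+$, in $2\cdot3$ ways. Two of the three gluings of the other free face to $F^-$ then give one edge.

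This makes $12\cdot6\cdot2=144$ choices for each good face. Each result arises at most twice, since only two of the three direct gluings of $F^+$ to $F^-$ give one edge. Hence $g_{n+1}\ge72\,n\,g_n$, and so $g_n\ge72^{n-2}(n-1)!$. Each triangulation accounts for at most $2\cdot n!\cdot12^n$ labelled pairings, which proves the bound.
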